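\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Finf}{\mathbb F_\infty}
\newcommand{\Cinf}{\mathbb C_\infty}
\newcommand{\Ninf}{\mathrm N}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
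\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential coefficients and zeros of Pellarin's zeta function]
{Exponential Coefficients and the Zeros of Pellarin's Zeta Function over Arbitrary Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the coefficient ring of a smooth, projective, geometrically connected curve over $\Fq$. We prove that no coefficient of the exponential of a rank-one Drinfeld $A$-module vanishes, whatever the genus and the degree of the point at infinity. This answers a question that has been open since Thakur's work of 1993. For a rational point at infinity we then locate all zeros of Pellarin's zeta function of the curve. They lie on the circles through the trivial zeros, at roots of unity prescribed by the Weierstrass semigroup. When $q$ is large in terms of the genus $g$, all zeros are simple and the $g$ nontrivial ones have Galois group $S_g$.
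\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background and aim}

Fix a smooth, projective, geometrically connected curve $X$ of genus $g$ over a finite field $\Fq$ of characteristic $p$, and a closed point $\infty$ of degree $\Ninf$. Let $A$ be the ring of regular functions on $U=X\setminus\{\infty\}$ and let $K$ be its fraction field. We regard $K$ as a subfield of its completion $K_\infty$ and of the completed algebraic closure $\Cinf$. This inclusion is a point $\Xi\in X(\Cinf)$, with Frobenius twists $\Xi^{(n)}$.

The rank-one theory of $A$ rests on two entire functions. One is the exponential
\[
 \exp_\varphi(u)=\sum_{n\geqslant0}e_n(\varphi)u^{q^n}
\]
of a rank-one Drinfeld $A$-module $\varphi$. The other is Pellarin's zeta function
\[
 \LL_A(P)=\sum_{0\ne a\in A}\frac{a(P)}{a},
\]
continued analytically to all $P\in U(\Cinf)$. For $A=\Fq[\theta]$ both are explicit. The $e_n$ of the Carlitz module are reciprocals of factorials, and $\LL_A$ is an infinite product whose zeros are the points $\Xi^{(n)}$, $n\geqslant1$ \cite{Pel12}.

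In positive genus each function involves an effective divisor of degree $g$, which is defined by an equation in the Jacobian. For the exponential it is the Drinfeld divisor $V_\varphi$. For $\LL_A$ with $\Ninf=1$ it is the divisor of nontrivial zeros. The latter enters the algebraic factor of Pellarin's identity \cite{GP18,Fer22}, which is viewed in \cite{Pel26} as the counterpart of Riemann's $\xi$-function. Hu, Yau and Yu \cite{HYY26} extended the identity to every $\Ninf$ and expressed its algebraic factor by finite torsion traces.

These formulas do not tell us where the two divisors lie. Our aim is to determine their position relative to the points $\Xi^{(n)}$.

\subsection{Exponential coefficients}

Thakur \cite{Tha93} expressed $e_n(\varphi)$ through the shtuka function. His formula shows that $e_n(\varphi)$ vanishes exactly when $V_\varphi$ contains $\Xi^{(n)}$. He proved that this requires $2\leqslant n\leqslant g-1$ and $X(\Fq)=\emptyset$. The expectation that it never happens is recorded as unproved in \cite[\S2.6]{HYY26}; see also \cite[\S3.1]{ANT17}.

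\begin{lettertheorem}[Nonvanishing]\label{thm:A}
For every $X$, every $\Ninf\geqslant1$ and every rank-one Drinfeld $A$-module $\varphi$ over $\Cinf$,
\[
 e_n(\varphi)\ne0\qquad\text{for all }n\geqslant0.
\]
\end{lettertheorem}

Thus the factorials $D_n=1/e_n(\varphi)$ exist over every curve, and $V_\varphi$ avoids the whole characteristic orbit. The generating differentials of \cite{HYY26} then have a pole at every $\Xi^{(n)}$, and the regularization introduced there for exceptional indices is never needed (Corollary~\ref{cor:orbit}).

\subsection{Location of the zeros}

Now let $\Ninf=1$, and choose a uniformizer $\pi\in K$ at $\infty$. As a function on the curve, $\pi$ is a coordinate on the residue disk of $\infty$, and in this role we call it $z$. The disk is $\{|z|<1\}$, and $z(\Xi^{(n)})=\pi^{q^n}$. List the Weierstrass semigroup of $\infty$ as
\[
 0=d_0<d_1<d_2<\cdots,\qquad\text{and put}\quad m_i=d_i-d_{i-1}.
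\]

\begin{lettertheorem}[Zeros on circles]\label{thm:B}
Assume $\Ninf=1$.
\begin{enumerate}
\item Every zero of $\LL_A$ lies on one of the circles $|z|=|\pi|^{q^i}$, $i\geqslant1$.
\item The $i$-th circle carries exactly $m_i$ zeros, counted with multiplicity, and one of them is $\Xi^{(i)}$. The residue classes of $z/\pi^{q^i}$ at these zeros are the roots of $y^{m_i}-1$, with their multiplicities.
\item If $p\nmid m_i$, these $m_i$ zeros are simple and are rational over $K_\infty(\mu_{m_i})$. In particular, all zeros of $\LL_A$ are simple if $p>g+1$.
\end{enumerate}
\end{lettertheorem}

Removing each trivial zero $\Xi^{(i)}$ once leaves an effective divisor $\ZZ$ of degree $\sum_i(m_i-1)=g$. This is the divisor of \emph{nontrivial zeros}. Theorem~\ref{thm:B} decides the natural Riemann hypothesis for it:
\[
 \ZZ\text{ lies on the first circle }|z|=|\pi|^q
 \quad\Longleftrightarrow\quad
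 \text{the gaps at $\infty$ are }1,2,\dots,g.
\]
In that case the nontrivial zeros and $\Xi^{(1)}$ sit, to leading order, at $\pi^q$ times the roots of $y^{g+1}-1$. In every case the absolute values of the zeros determine the Weierstrass semigroup.

\subsection{Simplicity and Galois groups}

Let $H\subset K_\infty$ be the Hilbert class field of $A$.

\begin{lettertheorem}[Galois group of the nontrivial zeros]\label{thm:C}
Assume $\Ninf=1$ and $g\geqslant1$.
\begin{enumerate}
\item Suppose that $D$ is a sum of distinct closed points of $U$, with $\deg D=g$ and $h^0(D)=1$. Then all zeros of $\LL_A$ are simple, and $\ZZ$ is an \'etale divisor defined over $H$. Its Galois group over $H$ contains a permutation whose cycle lengths are the degrees of the points of $D$.
\item If $\#X(\Fq)\geqslant2g$, all zeros of $\LL_A$ are simple.
\item If $q$ exceeds a constant depending only on $g$, the Galois group of $\ZZ$ over $H$ is $S_g$.
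\end{enumerate}
\end{lettertheorem}

So for $g\geqslant5$ and large $q$, the nontrivial zeros cannot be expressed by radicals over $H$.

\subsection{Relation to earlier work}

Theorem~\ref{thm:A} completes the results of \cite{Tha93} quoted above. Its proof starts from three known tools. The first is Hayes' description of the Galois action on rank-one modules \cite{Hay92}. The second is the link between $e_n$ and the successive minima of a lattice, which Gekeler used to study para-Eisenstein series \cite{Gek22}. The third is an inequality of Niederreiter and Xing \cite{NX96} for effective divisors, applied to divisors without sections in \cite{BLB06,BRR10}. Together they settle every case except $q=2$ with $n\in\{2,3\}$. Most of our proof deals with these two cases.

The analytic continuation of $\LL_A$, its trivial zeros, and the description of $\ZZ$ as a twisted dual shtuka divisor are due to Pellarin \cite{Pel12} for $g=0$, to Green and Papanikolas \cite{GP18} for $g=1$, and to Ferraro \cite{Fer22} in general. We reprove the parts that we use. Expanding such zeta functions in an ordered basis is also Ferraro's method \cite{Fer25}. Theorems~\ref{thm:B} and~\ref{thm:C} add the position, the multiplicities and the Galois group of the zeros.

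These two theorems have a limited scope. They assume $\Ninf=1$ and concern the variable on the curve. They do not address the Riemann hypothesis in Goss' variable, studied in \cite{Wan96,She98,KMU23}, or the functional equation asked for in \cite[\S3]{Pel26}. Multiple zeros do occur over small fields (Example~\ref{ex:double}), and we do not classify them.

\subsection{Proof strategy and organization}

Theorems~\ref{thm:A} and~\ref{thm:C} use one principle: an algebraic property of a rank-one module can be tested, at infinity, on any ideal class. Section~\ref{sec:prelim} sets this up for $e_n$ and gives two tests for nonvanishing. Section~\ref{sec:count} uses the Riemann hypothesis for $X$ to reduce a hypothetical vanishing to three cases of class number one over $\F_2$. Section~\ref{sec:three} excludes these by expanding the lattice at infinity. Section~\ref{sec:zeros} proves Theorem~\ref{thm:B}, and Section~\ref{sec:galois} proves Theorem~\ref{thm:C}.

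\section{Preliminaries}\label{sec:prelim}

This section translates the vanishing of $e_n$ into conditions on the linear series of $X$.

\subsection{Geometric setting}

The valuation $v$ of $\Cinf$ is normalized by $v(K_\infty^\times)=\mathbb Z$. We write $K_\infty=\Finf((\pi))$, where $\Finf$ is the residue field of $\infty$. In Sections~\ref{sec:prelim}--\ref{sec:three} all divisors are defined over $\Fq$, and $\kappa$ is a canonical divisor. By F.~K.~Schmidt's theorem there are exactly $h=\#\Pic^0(X)$ divisor classes of each degree \cite[Chapter~5]{Sti09}. For a divisor $D$, put
\[
 I_D=\bigcup_{m\geqslant0}H^0(D+m\infty)\subset K.
\]
This is a fractional ideal of $A$. The space $H^0(D)$ is the intersection of $I_D$ with a ball about $0$ in $\Cinf$.

\subsection{Lattices and Galois conjugation}

A \emph{lattice} is an $\Fq$-subspace $\Lambda\subset\Cinf$ that meets every ball in a finite set. Its exponential is
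\[
 \exp_\Lambda(u)=u\prod_{0\ne\lambda\in\Lambda}\Bigl(1-\frac u\lambda\Bigr)
 =\sum_{n\geqslant0}e_n(\Lambda)u^{q^n}.
\]
Expanding the product gives
\begin{equation}\label{eq:symmetric}
 e_n(\Lambda)=\sum_{\substack{S\subset\Lambda\setminus\{0\}\\ \#S=q^n-1}}\ \prod_{\lambda\in S}\frac1\lambda .
\end{equation}
In particular $e_n(c\Lambda)=c^{1-q^n}e_n(\Lambda)$ for $c\in\Cinf^\times$. The period lattices of rank-one Drinfeld $A$-modules are the lattices $cI$, with $I$ a nonzero fractional ideal.

\begin{lemma}\label{lem:galois}
If $e_n(\varphi)=0$ for one rank-one module $\varphi$, then $e_n(I)=0$ for every nonzero fractional ideal $I$.
\end{lemma}

\begin{proof}
Fix a sign function. By Hayes' theorems \cite{Hay92}, \cite[Chapter~7]{Gos96}, every rank-one module over $\Cinf$ is isomorphic to a sign-normalized one. Moreover, the sign-normalized modules are defined over a finite abelian extension $H^+/K$, and $\Gal(H^+/K)$ permutes them transitively. For such a module $\psi$ and a nonconstant $a\in A$, the equation $\exp_\psi(au)=\psi_a(\exp_\psi(u))$ determines the $e_n(\psi)$ recursively. Hence $e_n(\psi)\in H^+$ and $e_n(\sigma\psi)=\sigma e_n(\psi)$ for $\sigma\in\Gal(H^+/K)$. Finally, an isomorphism multiplies $e_n$ by a nonzero scalar.
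\end{proof}

\subsection{Two tests for nonvanishing}

\begin{lemma}\label{lem:tests}
Let $D$ be a divisor and let $n\geqslant1$. Then $e_n(I_D)\ne0$ in each of the following cases:
\begin{enumerate}
\item $h^0(D)=n$;
\item $h^0(D)=0$ and $h^0(D+\infty)=\Ninf-1\geqslant n$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} The elements of $H^0(D)$ are strictly smaller than all other elements of $I_D$. So in \eqref{eq:symmetric} the term with $S=H^0(D)\setminus\{0\}$ is strictly larger than every other term.

\emph{(ii).} The nonzero elements of $H^0(D+\infty)$ all have the same absolute value, and the remaining nonzero elements of $I_D$ are larger. Multiply $I_D$ by a power of $\pi$ so that this absolute value becomes $1$, and call the resulting lattice $\Lambda$. Its unit ball reduces bijectively onto an $\Fq$-hyperplane $W\subset\Finf$. By the product formula for $\exp_\Lambda$, the coefficient $e_n(\Lambda)$ reduces to $e_n(W)$. Write $W=\{c:\Tr_{\Finf/\Fq}(\beta c)=0\}$ with $\beta\ne0$. Then
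\[
 \exp_W(u)=\beta^{-1}\sum_{i=0}^{\Ninf-1}(\beta u)^{q^i},
\]
so $e_n(W)\ne0$.
\end{proof}

\section{Effective divisors}\label{sec:count}

If $e_n$ vanishes, then $X$ has unusually many effective divisors of degree $g-1-n$. We compare this with the Riemann hypothesis for $X$.

\subsection{The Weil polynomial}

Assume $g\geqslant1$. Let $E_m$ be the number of effective divisors of degree $m$, with $E_m=0$ for $m<0$. Let $B_m$ be the number of closed points of degree $m$, and put $X_m=\#X(\F_{q^m})$. By Weil's theorem \cite[Chapter~5]{Sti09},
\[
 Z(u):=\sum_{m\geqslant0}E_mu^m=\frac{L(u)}{(1-u)(1-qu)},\qquad
 L(u)=\prod_{j=1}^g\bigl(1-\sqrt q\,x_ju+qu^2\bigr),
\]
with real numbers $x_j\in[-2,2]$ and $L(1)=h$. Define polynomials $T_k$ by $T_k(w+w^{-1})=w^k+w^{-k}$. They satisfy $|T_k|\leqslant2=T_k(2)$ on $[-2,2]$. The logarithmic derivative of $Z$ gives
\begin{equation}\label{eq:counts}
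 X_m=q^m+1-q^{m/2}\sum_jT_m(x_j),\qquad
 mE_m=\sum_{i=1}^mX_iE_{m-i}.
\end{equation}
Put
\[
 P(x)=\prod_{j=1}^g\frac{\sqrt q\,(x-x_j)}{q+1-\sqrt q\,x_j},\qquad
 Q(x)=\frac1h\Bigl(E_{g-1}+\sum_{k\geqslant1}q^{k/2}E_{g-1-k}T_k(x)\Bigr).
\]
The denominators in $P$ are positive. The inequality in the next lemma is that of \cite{NX96}.

\begin{lemma}\label{lem:PQ}
One has $P(x)=1-(q+1-\sqrt q\,x)Q(x)$. Consequently $Q(2)\leqslant(\sqrt q-1)^{-2}$.
\end{lemma}

\begin{proof}
Riemann--Roch, summed over the divisor classes, gives
\begin{equation}\label{eq:RR}
 E_{g-1+k}=q^kE_{g-1-k}+h\,\frac{q^k-1}{q-1}\qquad(k\geqslant0).
\end{equation}
Therefore
\[
 u^{1-g}Z(u)=E_{g-1}+\sum_{k\geqslant1}E_{g-1-k}(u^{-k}+q^ku^k)+\frac{hu}{(1-u)(1-qu)}.
\]
Substitute $u=w/\sqrt q$ and $x=w+w^{-1}$. Then $(1-u)(1-qu)/u=\sqrt q\,x-q-1$ and $u^{-g}L(u)=hP(x)$, which gives the identity. The inequality follows from $P(2)\geqslant0$.
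\end{proof}

\subsection{Reduction to $q=2$}

For the rest of this section, suppose that $e_n(\varphi)=0$ for some rank-one module $\varphi$ and some $n$.

\begin{proposition}\label{prop:two}
The following hold.
\begin{enumerate}
\item $B_1=0$, $g\geqslant n+1$ and $E_{g-1-n}\geqslant h$.
\item $q=2$ and $n\in\{2,3\}$.
\item $2\leqslant\Ninf\leqslant n+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{(i).} Since $e_0=1$, we have $n\geqslant1$. By Lemmas~\ref{lem:galois} and~\ref{lem:tests}(i), no divisor has $h^0=n$. Thus $n\geqslant2$, because $h^0(0)=1$. Also $B_1=0$, because $h^0$ takes every positive value on the multiples of a rational point. Every divisor $D$ of degree $g-1+n$ has $h^0(D)>n$, so $h^0(\kappa-D)>0$. Hence all $h$ classes of degree $g-1-n$ are effective.

\emph{(ii).} By (i) we can write $Q=q^{n/2}T_n+R$, where $R$ is a combination of $1,T_1,T_2,\dots$ with nonnegative coefficients. Lemma~\ref{lem:PQ} gives
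\begin{equation}\label{eq:R}
 |R(x)|\leqslant R(2)\leqslant\rho:=(\sqrt q-1)^{-2}-2q^{n/2}\qquad(-2\leqslant x\leqslant2).
\end{equation}
So $\rho\geqslant0$. As $n\geqslant2$, this forces $q=2$ and $n\leqslant3$. For later use we record the two values
\[
 \rho=2\sqrt2-1<1.83\quad(n=2),\qquad \rho=3-2\sqrt2<0.18\quad(n=3).
\]
Writing out $R(2)$ also gives
\begin{equation}\label{eq:budget}
 E_{g-1}+2\sum_{k\geqslant1,\ k\ne n}2^{k/2}E_{g-1-k}\ \leqslant\ \rho h\ \leqslant\ \rho E_{g-1-n}.
\end{equation}

\emph{(iii).} We have $\Ninf\geqslant2$ because $B_1=0$. Suppose that $\Ninf\geqslant n+2$. The terms $k=1$ and $k=\Ninf-1$ of \eqref{eq:budget} give $E_{g-2}+E_{g-\Ninf}<h$. So there is a divisor $D$ of degree $g-2$ with $h^0(D)=h^0(\kappa-D-\infty)=0$. Then $h^0(D+\infty)=\Ninf-1$, contrary to Lemmas~\ref{lem:galois} and~\ref{lem:tests}(ii).
\end{proof}

\subsection{The genus bound}

\begin{lemma}\label{lem:n3}
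If $n=3$, then $g=\Ninf=4$.
\end{lemma}

\begin{proof}
If $\Ninf$ is $2$ or $3$, adding $\infty$ to effective divisors gives $E_{g-4+\Ninf}\geqslant E_{g-4}\geqslant h$. This contradicts \eqref{eq:budget}, so $\Ninf=4$.

The first identity of \eqref{eq:counts} gives
\[
 X_m-\tfrac12X_{m+1}\leqslant\tfrac12+2g\,2^{m/2}\bigl(1+\tfrac1{\sqrt2}\bigr)\leqslant4g\,2^{m/2}\qquad(m\geqslant1).
\]
Use the second identity in degrees $g-4$ and $g-3$, and then \eqref{eq:budget}:
\begin{align*}
 (g-4)h\leqslant(g-4)E_{g-4}
 &\leqslant\frac{g-3}2E_{g-3}+4g\sum_{m\geqslant1}2^{m/2}E_{g-4-m}\\
 &\leqslant\frac g{\sqrt2}\Bigl(4E_{g-3}+4\sqrt2\sum_{m\geqslant1}2^{m/2}E_{g-4-m}\Bigr)
 \leqslant\frac{g\rho h}{\sqrt2}.
\end{align*}
Hence $g-4<0.13\,g$, so $g\leqslant4$.
\end{proof}

For $n=2$ the constant $\rho$ is too large for this argument. We use instead that all roots of $P$ are real.

\begin{lemma}\label{lem:n2}
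If $n=2$, then $g=3$.
\end{lemma}

\begin{proof}
Here $Q(x)=2(x^2-2)+R(x)$ and $P(x)=1-(3-\sqrt2\,x)Q(x)$. By \eqref{eq:R} we have $Q(-2)\geqslant4-\rho>2$. Thus $P(-2)<0$, and $g$ is odd.

\emph{The case $g\geqslant9$.} On $[-1,1]$ we have $Q\leqslant\rho-2<0$. So $P$ is positive there, and $|x_j|>1$ for all $j$. More precisely,
\[
 P(1)\geqslant14-9\sqrt2>1.27,\qquad P(-1)\geqslant6-3\sqrt2>1.75,\qquad
 P(0)\leqslant1+3(4+\rho)<18.5 .
\]
It follows that
\[
 \prod_{j=1}^g\bigl(1-x_j^{-2}\bigr)=\frac{P(1)P(-1)}{P(0)^2}>\frac1{155}.
\]
On the other hand, $X_2\geqslant0$ gives $\sum_jx_j^2\leqslant2g+\frac52$. The inequalities between the harmonic, geometric and arithmetic means then give
\[
 \prod_{j=1}^g\bigl(1-x_j^{-2}\bigr)\leqslant\Bigl(1-\frac g{\sum_jx_j^2}\Bigr)^g
 \leqslant\Bigl(\frac{2g+5}{4g+5}\Bigr)^g.
\]
For $g\geqslant9$ the right side is at most $(23/41)^9<1/180$, a contradiction.

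\emph{The case $g=5$.} Since $B_1=0$, we have $E_2=B_2$. Also $E_4\geqslant B_2(B_2+1)/2$. So \eqref{eq:budget} gives $B_2(B_2+1)/2+8\leqslant2B_2$, which has no real solution.

\emph{The case $g=7$.} Now \eqref{eq:budget} gives
\begin{equation}\label{eq:seven}
 E_6+4\sqrt2\,B_3+8B_2+16\leqslant\rho E_4 .
\end{equation}
Suppose $B_2\geqslant2$. Adding either of two fixed points of degree $2$ to the effective divisors of degree $4$ shows that $E_6\geqslant2E_4-B_2$. This contradicts \eqref{eq:seven}.

Suppose $B_2=1$. Then $E_6\geqslant E_4$, and \eqref{eq:seven} gives $E_4\geqslant29$. But $E_4=1+B_4$ and $2+4B_4=X_4\leqslant73$, so $E_4\leqslant18$.

Therefore $B_2=0$ and $E_4=B_4$. Proposition~\ref{prop:two}(iii) gives $\Ninf=3$, so $B_3\geqslant1$. From \eqref{eq:seven} and $E_6\geqslant B_6$ we obtain
\begin{equation}\label{eq:seven2}
 B_4\geqslant12,\qquad 3B_3+6B_6\leqslant11B_4-126 .
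\end{equation}
The polynomial $T_2^2(2-T_2)=2T_4+4-T_6-3T_2$ is nonnegative on $[-2,2]$. Sum it over the $x_j$, using \eqref{eq:counts}:
\[
 \frac{17-4B_4}2+28-\frac{65-3B_3-6B_6}8-\frac{15}2\geqslant0 .
\]
That is, $3B_3+6B_6\geqslant16B_4-167$. The second inequality of \eqref{eq:seven2} now gives $B_4\leqslant8$, which contradicts the first.
\end{proof}

\begin{corollary}\label{cor:three}
If $e_n(\varphi)=0$, then $q=2$, $h=1$, $E_{g-2}=0$ and $n=g-1$. Moreover $(g,\Ninf)$ is one of $(3,2)$, $(3,3)$, $(4,4)$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:two} and the two lemmas give $g=n+1$ and the list of pairs. Then $h\leqslant E_0=1$, and \eqref{eq:budget} gives $2\sqrt2\,E_{g-2}\leqslant\rho$.
\end{proof}

\section{Curves of class number one}\label{sec:three}

In the three remaining cases no divisor has $h^0=n$. We treat them by using the equations $\exp_I(a)=0$ for the smallest elements $a$ of an ideal $I$. Throughout this section $q=2$.

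\subsection{The linear equations}

Let $I$ be a fractional ideal and let $d\geqslant1$. Assume that
\begin{equation}\label{eq:shape}
 \{a\in I:v(a)>-d\}=\F_2,\qquad \dim_{\F_2}\{a\in I:v(a)\geqslant-d\}=\Ninf+1 .
\end{equation}
Then there is an additive map $w\colon\Finf\to I$ with $v(w(c)-c\pi^{-d})>-d$ for all $c$. It has a unique expression
\[
 w(c)=\sum_{j\in\mathbb Z/\Ninf}w_jc^{2^j},\qquad w_j\in\Finf I\subset K_\infty .
\]
The compositum $\Finf K$ is the function field of $X_{\Finf}$. Let $\sigma$ be the automorphism of this field that fixes $K$ and squares the constants. The points of $X_{\Finf}$ above $\infty$ are rational, and their valuations are $v\circ\sigma^k$ for $k\in\mathbb Z/\Ninf$.

\begin{lemma}\label{lem:linear}
Put $e_i=e_i(I)$.
\begin{enumerate}
\item $v(w_0)=-d$, and $v(w_j)>-d$ for $j\ne0$. Moreover $\sigma w_j=w_{j+1}$.
\item $v(e_1)=0$, and $v(e_i)\geqslant d(2^i-2)+\max(0,\,2^i-2^{\Ninf+1})$ for $i\geqslant1$.
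\item For every $j\in\mathbb Z/\Ninf$,
\begin{equation}\label{eq:linear}
 \sum_{i\geqslant0}e_i\,w_{j-i}^{2^i}=0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{(i).} The valuations follow by comparing the coefficients of $\pi^k$ for $k\leqslant-d$. The last assertion follows from $\sigma w(c)=w(c)$ and the uniqueness of the $w_j$.

\emph{(ii).} Apply \eqref{eq:symmetric}. Every nonzero element of $I$ other than $1$ has valuation at most $-d$. All but $2^{\Ninf+1}-1$ of the nonzero elements have valuation at most $-d-1$.

\emph{(iii).} Expand $\exp_I(w(c))=0$, and use the linear independence of the $\Ninf$ maps $c\mapsto c^{2^j}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Suppose that $e_n(\varphi)=0$. Then $e_n(I)=0$ for all $I$ by Lemma~\ref{lem:galois}, and Corollary~\ref{cor:three} applies. Since $E_{g-2}=0$, every divisor of degree $g$ has $h^0=1$.

\emph{The case $(g,\Ninf)=(3,2)$.} Let $D$ be an effective divisor of degree $3$. Then $h^0(D-\infty)=0$, $h^0(D)=1$ and $h^0(D+\infty)=3$. So $I_D$ satisfies \eqref{eq:shape} with $d=1$. Consider \eqref{eq:linear} for $j=0$. The term $i=0$ has valuation $-1$, and the term $i=2$ is zero. A term with $i$ odd has valuation at least $0$. A term with $i\geqslant4$ even has valuation at least $2^i-10>0$. So the sum is nonzero, a contradiction.

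\emph{The cases $g=\Ninf\in\{3,4\}$.} Here $n=\Ninf-1$, $h^0(\infty)=1$ and $h^0(2\infty)=\Ninf+1$. So $I=A$ satisfies \eqref{eq:shape} with $d=2$.

Let $2\leqslant j\leqslant\Ninf-1$, and consider a term of \eqref{eq:linear} with $i\geqslant3$ and $i\ne j$. If $i\not\equiv j\pmod\Ninf$, its valuation is at least $2(2^i-2)-2^i\geqslant4$. Otherwise $i\geqslant\Ninf+2$, and its valuation is at least $2^i-2^{\Ninf+1}-4\geqslant4$. We claim that
\begin{equation}\label{eq:key}
 v\bigl(w_n+e_1w_{n-1}^2\bigr)\geqslant2 .
\end{equation}
For $\Ninf=3$ this follows from the equation $j=2$, since $e_2=0$. For $\Ninf=4$ we have $e_3=0$, and the equations $j=2$ and $j=3$ give
\[
 v\bigl(w_2+e_1w_1^2+e_2w_0^4\bigr)\geqslant4,\qquad
 v\bigl(w_3+e_1w_2^2+e_2w_1^4\bigr)\geqslant4 .
\]
The first shows that $v(e_2)\geqslant6$. The second then gives \eqref{eq:key}.

Since $v(w_n)\geqslant-1$, the estimate \eqref{eq:key} forces $v(w_{n-1})\geqslant0$. For any $\beta\in\Finf$ we may replace $w(c)$ by $w(c)+\Tr_{\Finf/\F_2}(\beta c)$. This adds $\beta^{2^j}$ to $w_j$, and \eqref{eq:key} holds for the new map as well. Choose $\beta$ so that $v(w_{n-1})\geqslant1$. Then $v(w_n)\geqslant2$.

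The $w_j$ are nonzero rational functions on $X_{\Finf}$, regular away from $\infty$. If $\Ninf=3$, the orders of $w_0$ at the points above $\infty$ are $v(w_0)$, $v(w_1)$ and $v(w_2)$. Their sum is at least $-2+1+2>0$, which is impossible for a function with no other poles.

If $\Ninf=4$, then $v(w_0w_2)\geqslant-1$ and $v(w_1w_3)\geqslant1$. So $w_0w_2$ has at most simple poles at two of the points above $\infty$, and it vanishes at the other two. Because $h^0(\infty)=1$, it is constant, and hence zero. This contradiction completes the proof. \qed

\subsection{The characteristic orbit}

We return to arbitrary $q$ and use the geometric realization of \cite[\S2.2]{HYY26}. Let $f_\varphi$ be the shtuka function. Its divisor on $U_{\Cinf}$ is the restriction of $V_\varphi^{(1)}-V_\varphi+\Xi$. Let $\mathcal H_\varphi(u)$ be the generating differential of \cite[\S4]{HYY26}.

\begin{corollary}\label{cor:orbit}
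For every $n\geqslant0$ the following hold.
\begin{enumerate}
\item $\Xi^{(n)}\notin\supp V_\varphi$.
\item $e_n(\varphi)^{-1}=\prod_{i=1}^nf_\varphi(\Xi^{(i)})^{q^{n-i}}$, and each factor is finite and nonzero.
\item For $u\ne0$, the differential $\mathcal H_\varphi(u)$ has a pole of order exactly one at $\Xi^{(n)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Thakur's formula, $e_n(\varphi)$ is the value at $\Xi^{(n)}$ of $(f_\varphi f_\varphi^{(1)}\cdots f_\varphi^{(n-1)})^{-1}$. The order of this function at $\Xi^{(n)}$ is the multiplicity of $\Xi^{(n)}$ in $V_\varphi$ \cite[\S2.6]{HYY26}. So Theorem~\ref{thm:A} gives (i), and (ii) follows from the divisor of $f_\varphi$.

By (i), the series defining the generating differential reads
\[
 \mathcal H_\varphi(u)=\sum_{i\geqslant0}e_i(\varphi)u^{q^i}K_\varphi(\Xi^{(i)},\cdot),
\]
where $K_\varphi$ is the Szeg\H o coordinate. The only pole of $K_\varphi(\Xi^{(i)},\cdot)$ on $U_{\Cinf}$ is a simple pole of residue one at $\Xi^{(i)}$. Hence the residue of $\mathcal H_\varphi(u)$ at $\Xi^{(n)}$ is $e_n(\varphi)u^{q^n}\ne0$.
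\end{proof}

\section{The zeros of the zeta function}\label{sec:zeros}

From now on $\Ninf=1$. We find the leading term of each coordinate of $\LL_A$ in an ordered basis. On each circle in the disk at infinity, at most two of these terms dominate.

\subsection{Coordinates in an ordered basis}

Choose an $\Fq$-basis $a_0=1,a_1,a_2,\dots$ of $A$ with $a_i\in\pi^{-d_i}(1+\pi\Fq[[\pi]])$. For $0\leqslant M\leqslant\infty$, let $A^{[M]}$ be the span of the $a_i$ with $i\leqslant M$. Collecting the coefficient of each $a_i(P)$ gives
\begin{equation}\label{eq:expansion}
 \LL^{[M]}(P):=\sum_{0\ne a\in A^{[M]}}\frac{a(P)}a=\sum_{i\leqslant M}\zeta_i^{[M]}a_i(P),
 \qquad\zeta_i^{[M]}\in K_\infty .
\end{equation}
Thus $\LL^{[\infty]}=\LL_A$. For $M=\infty$ the rearrangement is valid outside the residue disk of $\infty$, where $|a(P)|\leqslant1$ for all $a\in A$.

\begin{lemma}\label{lem:coordinates}
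Put $s_i=\sum_{j=1}^iq^jm_j$. For $i\leqslant M\leqslant\infty$,
\[
 \zeta_i^{[M]}\in(-1)^{i+1}\pi^{s_i}\bigl(1+\pi\Fq[[\pi]]\bigr).
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the span of the $a_j$ with $j\leqslant M$ and $j\ne i$. Logarithmic differentiation gives $1/\exp_\Lambda(u)=\sum_{\lambda\in\Lambda}1/(u+\lambda)$. Hence
\[
 \zeta_i^{[M]}=\sum_{c\in\Fq^\times}\sum_{\lambda\in\Lambda}\frac c{ca_i+\lambda}
 =-\frac1{\exp_\Lambda(a_i)} .
\]
No element of $\Lambda$ has the same valuation as $a_i$. The factor $1-a_i/\lambda$ is a $1$-unit unless $\lambda$ lies in the span of $a_0,\dots,a_{i-1}$. In that case it is $-a_i/\lambda$ times a $1$-unit. For $j<i$ there are $q^{j+1}-q^j$ such $\lambda$ of valuation $-d_j$, and the product of their leading coefficients is $-1$. So, up to a $1$-unit, $\exp_\Lambda(a_i)$ equals $(-1)^i\pi^{-s}$, where
\[
 s=q^id_i-\sum_{j<i}(q^{j+1}-q^j)d_j=\sum_{j=1}^iq^j(d_j-d_{j-1})=s_i . \qedhere
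\]
\end{proof}

On the punctured residue disk, $a_i(P)$ is given by a series in $z^{-d_i}(1+z\Fq[[z]])$. Where $v(z)=r$, the $i$-th term of \eqref{eq:expansion} therefore has valuation $s_i-rd_i$. This tends to infinity with $i$, uniformly in $M$ and in bounded $r$. So \eqref{eq:expansion} continues $\LL_A$ to an entire function on $U$. Since $\zeta_i^{[M]}\to\zeta_i^{[\infty]}$ for each $i$, we also have $\LL^{[M]}\to\LL_A$ uniformly on affinoid subsets.

\begin{lemma}\label{lem:trivial}
For $1\leqslant n\leqslant M\leqslant\infty$ with $n$ finite, $\LL^{[M]}(\Xi^{(n)})=0$.
\end{lemma}

\begin{proof}
For finite $M$ the value is $\sum_{a\in A^{[M]}}a^{q^n-1}$. Expand $\sum_a1/(u-a)=1/\exp_{A^{[M]}}(u)$ at $u=\infty$. This shows that the power sums over $A^{[M]}$ vanish in all degrees below $q^{M+1}-1$. The case $M=\infty$ follows by taking the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

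\emph{(i).} Outside the residue disk, the term $i=0$ of \eqref{eq:expansion} has absolute value $1$ and all other terms are smaller. So there are no zeros there. Inside the disk, put $r=v(z)>0$. Then
\[
 (s_i-rd_i)-(s_{i-1}-rd_{i-1})=m_i(q^i-r).
\]
The valuations of the terms thus decrease strictly while $q^i<r$, and increase strictly once $q^i>r$. If $r\ne q^i$ for all $i\geqslant1$, a single term dominates, and $\LL_A$ does not vanish.

\emph{(ii).} For $r=q^i$, exactly the terms $i-1$ and $i$ dominate. Put $z=\pi^{q^i}y$ with $|y|=1$. By Lemma~\ref{lem:coordinates}, after multiplication by a sign and a power of $\pi$, the function $\LL_A$ is a convergent Laurent series in $y$ over $\Fq[[\pi]]$ with reduction
\[
 y^{-d_{i-1}}-y^{-d_i}=y^{-d_i}(y^{m_i}-1).
\]
By Weierstrass preparation, its zeros on $|y|=1$ are the roots of a monic polynomial over $\Fq[[\pi]]$ that reduces to $y^{m_i}-1$. Lemma~\ref{lem:trivial} shows that $\Xi^{(i)}$ is one of them.

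\emph{(iii).} If $p\nmid m_i$, Hensel's lemma applies to this polynomial. Finally $m_i\leqslant g+1$, because there are $g$ gaps. \qed

\begin{example}
Let $X$ be hyperelliptic and let $\infty$ be a ramification point. Then $m_1=\dots=m_g=2$, so each of the first $g$ circles carries one nontrivial zero. On the $i$-th circle it satisfies $z/\pi^{q^i}\equiv-1$.
\end{example}

\section{The Galois group of the nontrivial zeros}\label{sec:galois}

The divisor $\ZZ$ lies in the residue disk of $\infty$. Its Galois conjugates, however, reduce to all rational divisor classes of degree $g$. We study $\ZZ$ through a conjugate whose reduction has no multiple points. Assume $g\geqslant1$.

\subsection{The Lang equation}

The following relation is the dual shtuka equation of \cite{Fer22}.

\begin{lemma}\label{lem:lang}
There is a linear equivalence $\ZZ-\ZZ^{(1)}\sim\infty-\Xi^{(1)}$.
\end{lemma}

\begin{proof}
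Let $M\geqslant g$ be finite. Then $d_M=M+g$, and $m_i=1$ for $i>g$. The proof of Theorem~\ref{thm:B} applies to the rational function $\LL^{[M]}$ and gives
\[
 \operatorname{div}\LL^{[M]}=\ZZ_M+\Xi^{(1)}+\dots+\Xi^{(M)}-(M+g)\infty .
\]
Here $\ZZ_M$ is effective of degree $g$ and is supported on the first $g$ circles. Subtracting the Frobenius twist gives $\ZZ_M-\ZZ_M^{(1)}\sim\Xi^{(M+1)}-\Xi^{(1)}$. Uniform convergence on those circles implies that $\ZZ_M\to\ZZ$ in the $g$-th symmetric power of $X$. Since $\Xi^{(M+1)}\to\infty$, the lemma follows from the continuity of the Abel--Jacobi map.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\emph{(i).} Let $\mathcal S$ be the set of classes $C\in\Pic^g_X(\Cinf)$ with $C-C^{(1)}=[\infty-\Xi^{(1)}]$. It contains $[\ZZ]$ by Lemma~\ref{lem:lang}. The Lang map $C\mapsto C-C^{(1)}$ is finite \'etale, and $\Xi^{(1)}$ reduces to $\infty$. Hence $\mathcal S\subset\Pic^g_X(K_\infty)$, and reduction maps $\mathcal S$ bijectively onto $\Pic^g_X(\Fq)$.

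By geometric class field theory \cite[Chapter~VI]{Ser88}, the pullback of the Lang map along $P\mapsto[\infty-P]$ is a connected Galois cover of $X$ with function field $H$. The set $\mathcal S$ is the Frobenius twist of its fiber over $\Xi$. So the elements of $\mathcal S$ are defined over $H$, and $\Gal(H/K)$ permutes them transitively.

Choose $\gamma\in\Gal(H/K)$ such that $\gamma[\ZZ]$ reduces to $[D]$. Semicontinuity gives $h^0(\gamma[\ZZ])=1$, and hence $h^0(\ZZ)=1$. Since $X$ has a rational point, $[\ZZ]$ is represented by a line bundle over $H$. So its only effective divisor $\ZZ$ is defined over $H$.

The divisor $\gamma\ZZ$ reduces to an effective divisor equivalent to $D$, which can only be $D$. By Hensel's lemma, $\gamma\ZZ$ is \'etale and its points are unramified over $K_\infty$. The Frobenius automorphism over $K_\infty$ permutes them in the same way as it permutes the geometric points of $D$. Since $H\subset K_\infty$, this permutation lies in the Galois group of $\gamma\ZZ$ over $H$.

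Moreover $\gamma\ZZ$ contains no point $\Xi^{(n)}$ with $n\geqslant1$, because $D$ avoids $\infty$. These points are $K$-rational, so all these properties pass from $\gamma\ZZ$ to $\ZZ$. In particular the zero divisor $\ZZ+\sum_{n\geqslant1}\Xi^{(n)}$ is reduced.

\emph{(ii).} The curve $U$ has at least $2g-1$ rational points, so no nonzero regular differential on $X$ vanishes at all of them. Therefore some $g$ of them impose independent conditions on $H^0(X,\Omega_X^1)$. Their sum satisfies the hypothesis of (i).

\emph{(iii).} All implied constants below depend only on $g$. By \eqref{eq:RR} we have $E_g-h=qE_{g-2}$. Every class of degree $g$ contains an effective divisor, and a class with $h^0\geqslant2$ contains at least two. So at most $2qE_{g-2}$ effective divisors of degree $g$ have $h^0\geqslant2$. Exactly $E_{g-1}$ effective divisors of degree $g$ contain $\infty$. By \eqref{eq:counts}, both numbers are $O(q^{g-1})$.

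On the other hand, $B_m=q^m/m+O(q^{m/2})$ for $m\leqslant g$. So for large $q$ and each partition of $g$, the number of sums of distinct closed points with those degrees is at least a positive constant times $q^g$. One of them satisfies the hypothesis of (i). The Galois group therefore meets every conjugacy class of $S_g$. No proper subgroup of a finite group has this property. \qed

\begin{example}\label{ex:double}
Let $X$ be the elliptic curve $y^2+y=x^3+\beta$ over $\F_4$, with $\beta\notin\F_2$. Its only rational point is the origin $\infty$, so its Frobenius endomorphism is multiplication by $2$. Lemma~\ref{lem:lang} reads $\ZZ-2\ZZ=-\Xi^{(1)}$ in the group law. Thus $\ZZ=\Xi^{(1)}$, and $\LL_A$ has a double zero at this point. Some hypothesis is therefore needed in Theorems~\ref{thm:B}(iii) and~\ref{thm:C}(ii).
\end{example}

\end{document}
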